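\documentclass[prd,aps,showpacs,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{N=7 Supersymmetric Quantum Mechanics and Sharp Bounds on Extended
Supersymmetry in a Lorentz-Violating Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-relativistic spin-1/2 particle, non-minimally coupled to a
Lorentz-violating vector, is known to have an N=1 supersymmetry. We determine
how many supercharges can be built from differential operators and a finite
group of rigid motions. Local supercharges never give more than N=1, and
smooth fields never more than N=4, even with backgrounds of higher rank. For a
neutral particle near three perpendicular currents, each inducing a topological
phase $\pi$, we construct seven self-adjoint supercharges, and we prove that no
field configuration of the vector model admits eight.
\end{abstract}

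\pacs{11.30.Cp, 11.30.Pb, 03.65.Vf}
\maketitle

If Lorentz symmetry fails at very high energies, its failure should appear at
low energies as a set of fixed tensors coupled to ordinary matter. This idea,
developed in the Carroll-Field-Jackiw model \cite{CFJ} and in the Standard
Model Extension \cite{SME}, has consequences already in Quantum Mechanics. In
particular, a background vector $v^{\mu}$ coupled to the dual field strength
gives a topological phase of the Aharonov-Casher type even to a neutral
particle \cite{AC}. Bound-state and scattering problems with this coupling have
been examined in Refs.~\cite{ACmore}, and a related effect has recently been
derived from a supersymmetric field theory with a Kalb-Ramond background
\cite{Nunes}.

Belich, Costa-Soares, Helay\"{e}l-Neto, Orlando and Paschoal \cite{Belich}
showed that the spin-1/2 particle with this coupling has an N=1 supersymmetry
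when its effective scalar potential vanishes. They asked whether other
backgrounds, especially tensors of higher rank, could produce a larger N.

What is known about larger N in three dimensions comes from the ordinary Pauli
Hamiltonian, and relies on reflections. Parity gives N=2 \cite{GK}. Tkachuk and
Vakarchuk \cite{TV} reached N=4 for fields with three mirror planes. Niederle
and Nikitin \cite{NN} report N=4 and N=5, in a scheme that also admits
antilinear operators and an indefinite metric in the superalgebra. In the
plane, Correa, Falomir, Jakubsk\'{y} and Plyushchay \cite{CFJP1} found that two
perpendicular reflections anticommute in the presence of a half-integer flux,
and that the regular spinless Aharonov-Bohm Hamiltonian has a hidden N=2
supersymmetry. They treated spin 1/2 in Ref.~\cite{CFJP2}. Our construction
starts from their two observations. Symmetric configurations of half-flux rays
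have also been used, for a different purpose, by Taubes and Wu \cite{TW}. We
know of no earlier upper bound on N for supercharges containing reflections.

Our goal is to find the largest possible N, with linear Hermitian supercharges
and with no ansatz for their coefficients or their order. We prove four
statements. (i) Local supercharges give at most N=1, whatever the rank of the
background. (ii) With a finite group of rigid motions, smooth fields give at
most N=4, again for any rank. (iii) If singular fields are allowed, the maximum
for the vector model is N=7, and three current-carrying wires attain it. This
is the main result. (iv) If the algebra must contain the supercharge of
Ref.~\cite{Belich}, and the effective magnetic field has no direction of
translation invariance, the maximum is N=5.

The model of Ref.~\cite{Belich} is defined by the superaction
\begin{equation}
S=\frac{iM}{2}\int dt\,d\theta\,D\vec{X}\cdot\dot{\vec{X}}
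+i\int dt\,d\theta\,D\vec{X}\cdot\vec{a}(\vec{X}),\qquad
\vec{a}=q\vec{A}-gv^{0}\vec{B}+g\,\vec{v}\times\vec{E}.
\end{equation}
We take static fields, set $\hbar=2M=1$, and write $\vec{\Pi}=\vec{p}-\vec{a}$
and $\vec{b}=\nabla\times\vec{a}$, so that
$[\Pi_{i},\Pi_{j}]=i\varepsilon_{ijk}b_{k}$. The quantum Hamiltonian acts on
two-component spinors and has the form
\begin{equation}
H=\vec{\Pi}^{2}+U(\vec{x}),  \label{H}
\end{equation}
with $U=-\vec{\sigma}\cdot\vec{b}+q\Phi-g\,\vec{v}\cdot\vec{B}$. When
$q\Phi=g\,\vec{v}\cdot\vec{B}$, it is the square of
$Q_{0}=\vec{\sigma}\cdot\vec{\Pi}$. In deriving the bounds we let $U$ be any
Hermitian matrix function. Tensor backgrounds may also couple the spin to the
momentum, so we consider as well the wider class of Hermitian operators
\begin{equation}
H=\vec{p}^{\,2}+\vec{Y}(\vec{x})\cdot\vec{p}+Z(\vec{x}),  \label{Hgen}
\end{equation}
where $Y_{j}$ and $Z$ are $2\times2$ matrices. It contains every coupling, of
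any rank, that is at most linear in the momentum. A constant anisotropic mass
is brought to this form by a linear change of coordinates.

Let $G$ be a finite group of rigid motions. It fixes the barycenter of any
orbit, which we take as the origin, so $G\subset O(3)$. All coefficients are
assumed smooth on a $G$-invariant set $\Omega\subset\mathbb{R}^{3}$ that is
open, connected and dense, for instance the complement of some wires. By an
N-extended supersymmetry we mean Hermitian operators
\begin{equation}
Q_{A}=\sum_{h\in G}L_{A,h}T_{h},\qquad \{Q_{A},Q_{B}\}=2\delta_{AB}H,\qquad
A,B=1,\dots,N,  \label{susy}
\end{equation}
where $(T_{h}\psi)(\vec{x})=\psi(h^{-1}\vec{x})$ and the $L_{A,h}$ are matrix
differential operators of any finite order. The supercharges are called local
if $G$ is trivial. For the upper bounds we impose (\ref{susy}) only on the
space $\mathcal{D}$ of smooth spinors with compact support in $\Omega$, so the
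bounds hold for all boundary conditions. For the examples we also prove
self-adjointness.

Two algebraic facts will be used repeatedly. First, $n$ anticommuting
involutions (operators of square one) can act on a finite-dimensional complex
space only if its dimension is divisible by $2^{\lfloor n/2\rfloor}$. Second,
let $W$ be Hermitian with $W^{2}=H$, and let $J_{1},\dots,J_{n}$ be Hermitian
involutions that anticommute with each other and with $W$. Then, as in
Ref.~\cite{TV}, the operators
\begin{equation}
W,\quad iJ_{1}W,\quad\dots,\quad iJ_{n}W  \label{recipe}
\end{equation}
satisfy (\ref{susy}) with $N=n+1$.

We begin with the leading terms of the algebra. The decomposition of an
operator along the $T_{h}$ is unique, as one sees by applying it to functions
supported near a point with trivial stabilizer. The coefficient of the identity
in $Q_{A}Q_{A}^{\dagger}=H$ gives $\sum_{h}L_{A,h}L_{A,h}^{\dagger}=H$. The
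leading symbols in this sum are non-negative matrices and cannot cancel, so
every $L_{A,h}$ has order at most one. Let $k_{A,h}(\vec{x},\vec{\xi})$ be its
first-order part, with $\vec{p}$ replaced by a real vector $\vec{\xi}$. Then
\begin{equation}
\sum_{h}k_{A,h}k_{A,h}^{\dagger}=\vec{\xi}^{\,2},  \label{sumrule}
\end{equation}
and the second-order terms of (\ref{susy}) give, for each $f\in G$,
\begin{equation}
\sum_{hh'=f}\left[k_{A,h}(\vec{x},\vec{\xi})\,
k_{B,h'}(h^{-1}\vec{x},h^{-1}\vec{\xi})+(A\leftrightarrow B)\right]
=2\delta_{AB}\,\delta_{f,1}\,\vec{\xi}^{\,2}.  \label{symbol}
\end{equation}

If $G$ is trivial, the three coefficients of $k_{A}$ are anticommuting
Hermitian involutions, so $k_{A}=\vec{\sigma}\cdot O_{A}\vec{\xi}$ with $O_{A}$
orthogonal. The relation $\{k_{1},k_{2}\}=0$ would make $O_{1}^{T}O_{2}$
antisymmetric, which is impossible for an invertible $3\times3$ matrix. This is
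the operator form of the familiar need for a complex structure \cite{CP}, and
it answers the question of Ref.~\cite{Belich} for local supercharges:

\emph{(i) No Hamiltonian (\ref{Hgen}) has a local supersymmetry with $N\geq2$.}

For a general $G$, the key fact is that \emph{some line through the origin has
an odd number $m$ of images under $G$}. Indeed, the real irreducible
representations of a Sylow 2-subgroup of $G$ have dimensions that are powers of
two. Since three is odd, this subgroup leaves a line invariant, and the
stabilizer of that line has odd index in $G$.

Let $\vec{e}$ be a unit vector along such a line. Let $V$ have a basis
$|\vec{n}\rangle$ labelled by the $2m$ vectors $\vec{n}=\pm h\vec{e}$, and define
\begin{equation}
\hat{\xi}_{j}|\vec{n}\rangle=n_{j}|\vec{n}\rangle,\qquad
\hat{T}_{h}|\vec{n}\rangle=|h\vec{n}\rangle,\qquad
F|\vec{n}\rangle=|-\vec{n}\rangle .
\end{equation}
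Suppose that the origin lies in $\Omega$. Since
$\hat{T}_{h}\hat{\xi}\hat{T}_{h}^{-1}=h^{-1}\hat{\xi}$ and $\hat{\xi}^{2}=1$,
Eq.~(\ref{symbol}) at $\vec{x}=0$ says that the matrices
$\sum_{h}k_{A,h}(0,\hat{\xi})\hat{T}_{h}$ are anticommuting involutions on
$\mathbb{C}^{2}\otimes V$. They are linear in $\hat{\xi}$, so they also
anticommute with $F$. We have $N+1$ anticommuting involutions in dimension
$4m$, with $m$ odd. Hence $N+1\leq5$:

\emph{(ii) If the fixed point of $G$ lies in $\Omega$, in particular if
$\Omega=\mathbb{R}^{3}$, every Hamiltonian (\ref{Hgen}) has $N\leq4$.}

The examples of Ref.~\cite{TV} are therefore optimal among smooth fields, and
no choice of tensor in (\ref{Hgen}) improves on them.

We now turn to singular fields and to the Hamiltonians (\ref{H}). The symbols
can no longer be evaluated at the origin, so we show instead that they are
constant up to a gauge transformation. Put
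$\vec{a}^{\,h}(\vec{x})=h\,\vec{a}(h^{-1}\vec{x})$. Since $Q_{A}$ commutes with
$H=Q_{A}^{2}$, we have $HL_{A,h}=L_{A,h}T_{h}HT_{h}^{-1}$, and
$T_{h}HT_{h}^{-1}$ has the form (\ref{H}) with vector potential
$\vec{a}^{\,h}$. Let $\vec{\kappa}(\vec{x})\cdot\vec{\xi}$ be any matrix entry
of $k_{A,h}$. The second-order terms of the last equation read
\begin{equation}
\nabla^{h}_{i}\kappa_{j}+\nabla^{h}_{j}\kappa_{i}=0,\qquad
\nabla^{h}=\nabla-i(\vec{a}-\vec{a}^{\,h}).  \label{killing}
\end{equation}
It follows that $\vec{\xi}\cdot\nabla|\vec{\kappa}\cdot\vec{\xi}|^{2}=0$, so
$t_{ij}=\mathrm{Re}(\kappa_{i}\bar{\kappa}_{j})$ is a Killing tensor. On a
connected open subset of Euclidean space, a Killing tensor is a polynomial
\cite{Thompson}. By (\ref{sumrule}), this polynomial is bounded on the dense
set $\Omega$. Hence $t_{ij}$ is constant.

Suppose $t\neq0$. The real $3\times2$ matrix
$K=(\mathrm{Re}\,\vec{\kappa},\mathrm{Im}\,\vec{\kappa})$ satisfies $KK^{T}=t$,
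which fixes it up to right multiplication by $O(2)$. Thus
$\vec{\kappa}(\vec{x})$ equals, up to a phase, either its value
$\vec{\kappa}_{0}$ at a reference point or the conjugate of that value. The
complex line through $\vec{\kappa}(\vec{x})$ varies continuously and $\Omega$
is connected, so $\vec{\kappa}=\lambda_{h}(\vec{x})\vec{\kappa}_{0}$ with
$|\lambda_{h}|=1$. Equation (\ref{killing}) becomes
$(\vec{\xi}\cdot\nabla^{h}\lambda_{h})(\vec{\xi}\cdot\vec{\kappa}_{0})=0$ for
all $\vec{\xi}$, whence $\nabla^{h}\lambda_{h}=0$.

The elements $h$ for which such a phase exists form a subgroup $G_{0}$, and
$\lambda_{h}$ is unique up to a constant. The unitary operators
$R_{h}=\lambda_{h}T_{h}$ satisfy
\begin{equation}
R_{h}\vec{\Pi}R_{h}^{-1}=h^{-1}\vec{\Pi},\qquad
R_{h}R_{h'}=\omega(h,h')R_{hh'},  \label{lifts}
\end{equation}
with constant phases $\omega$. We have shown that
\begin{equation}
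Q_{A}=\sum_{h\in G_{0}}k^{0}_{A,h}(\vec{\Pi})\,R_{h}
+\text{terms of order zero},  \label{rigid}
\end{equation}
where the $k^{0}_{A,h}$ are linear forms with constant matrix coefficients.
They obey (\ref{symbol}), with a factor $\omega(h,h')$ in each term.

Choose a line with an odd number $m$ of images under $G_{0}$, with unit vector
$\vec{e}$, and let $C\subset G_{0}$ be the cyclic group of rotations about it.
The stabilizer of a line in $O(3)$ is $O(2)\times O(1)$, in which $SO(2)$ is a
normal subgroup of index four. Hence the index $[G_{0}:C]$ divides $4m$. The
algebra spanned by the $R_{h}$ with $h\in C$ is commutative, so it has a
one-dimensional representation $|0\rangle$. The induced representation has a
basis $R_{h}|0\rangle$, with one $h$ from each coset of $C$. Call this space
$V_{0}$, and define on it
\begin{equation}
\hat{\xi}_{j}\,R_{h}|0\rangle=(h\vec{e}\,)_{j}\,R_{h}|0\rangle .
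\end{equation}
Again $R_{h}\hat{\xi}R_{h}^{-1}=h^{-1}\hat{\xi}$ and $\hat{\xi}^{2}=1$. The
matrices $\sum_{h}k^{0}_{A,h}(\hat{\xi})R_{h}$ are therefore $N$ anticommuting
involutions on $\mathbb{C}^{2}\otimes V_{0}$. The dimension of this space
divides $8m$, and we conclude that
\begin{equation}
N\leq7.  \label{seven}
\end{equation}

Next we construct a system that attains this bound. Take a neutral particle, a
purely timelike background, and three thin wires along the coordinate axes,
carrying currents $I_{k}$. Let $\Omega$ be the complement of the axes, and
$\varphi_{k}$ the azimuth around the $k$-th axis. In rationalized units,
\begin{equation}
\vec{a}=-gv^{0}\vec{B}=\sum_{k=1}^{3}\nu_{k}\nabla\varphi_{k},\qquad
\nu_{k}=-\frac{gv^{0}I_{k}}{2\pi}.  \label{wires}
\end{equation}
We choose the currents so that every $\nu_{k}\in\frac{1}{2}+\mathbb{Z}$. In
$\Omega$ the $\Pi_{k}$ commute and $H=\vec{\Pi}^{2}$. A loop with winding
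numbers $n_{k}$ around the wires has holonomy $(-1)^{n_{1}+n_{2}+n_{3}}$. The
symmetries of the cube only permute the $n_{k}$ and change their signs, so for
each of them $\lambda_{h}=\exp i\int(\vec{a}-\vec{a}^{\,h})\cdot d\vec{x}$ is
single-valued.

Let $R_{k}$ be the operator $R_{h}$ of the mirror $x_{k}\to-x_{k}$, and $P$
that of the mirror $x_{1}\leftrightarrow x_{2}$. On a mirror plane,
$\vec{a}-\vec{a}^{\,h}$ has no tangential component, so $\lambda_{h}$ is
locally constant there. For $R_{k}$ we set $\lambda_{h}=1$ on the quadrant of
the plane $x_{k}=0$ where the other two coordinates are positive. For $P$ we
set $\lambda_{h}=1$ on the half-plane $x_{1}=x_{2}>0$. All four operators are
then Hermitian involutions, and they do not act on the spin.

By (\ref{lifts}), their relations are those of the mirrors up to constant
phases, which can be computed in any convenient region. In the half-space
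$x_{3}>0$ use cylindrical coordinates $(\rho,\varphi,x_{3})$. There $\vec{a}$
can be gauged away, at the price of antiperiodic wave functions,
$\psi(\varphi+2\pi)=-\psi(\varphi)$. With our normalization,
\begin{equation}
R_{1}\psi(\varphi)=\psi(\pi-\varphi),\qquad
R_{2}\psi(\varphi)=\psi(-\varphi),\qquad
P\psi(\varphi)=\psi(\tfrac{\pi}{2}-\varphi).  \label{explicit}
\end{equation}
Thus $R_{1}R_{2}\psi(\varphi)=\psi(\varphi-\pi)=-R_{2}R_{1}\psi(\varphi)$, and
$PR_{1}P=R_{2}$. The other two pairs of mirrors anticommute in the same way.
Finally, $PR_{3}\psi$ and $R_{3}P\psi$ both equal $\psi$ at the point
$(1,1,0)$. Altogether,
\begin{equation}
\{R_{j},R_{k}\}=2\delta_{jk},\qquad P^{2}=1,\qquad PR_{1}P=R_{2},\qquad
PR_{3}=R_{3}P.  \label{relations}
\end{equation}

Now define
\begin{equation}
W=i\sum_{k=1}^{3}\Pi_{k}R_{k},\qquad
\Gamma=\frac{i}{\sqrt{2}}[R_{1},P]=\frac{i}{\sqrt{2}}(R_{1}-R_{2})P.
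\label{WGamma}
\end{equation}
The operator $R_{k}$ anticommutes with $\Pi_{k}$ and commutes with the other
two components. Therefore $W$ is Hermitian, anticommutes with each $R_{k}$,
commutes with $P$, and satisfies
\begin{equation}
W^{2}=\vec{\Pi}^{2}-\sum_{j<k}[\Pi_{j},\Pi_{k}]R_{j}R_{k}=H.
\end{equation}
The operator $\Gamma$ is Hermitian, and
$\Gamma^{2}=\frac{1}{2}(R_{1}-R_{2})^{2}=1$. The commutator of two involutions
anticommutes with both, so $\Gamma$ anticommutes with $R_{1}$ and $P$, and
hence with $R_{2}=PR_{1}P$. It also anticommutes with $R_{3}$ and with $W$,
because each of these anticommutes with $R_{1}$ and commutes with $P$.
Consequently $R_{1},R_{2},R_{3},\Gamma\sigma_{1},\Gamma\sigma_{2},
\Gamma\sigma_{3}$ are six involutions of the kind required in (\ref{recipe}),
and we obtain seven supercharges:
\begin{equation}
Q_{k}=iR_{k}W,\qquad Q_{3+k}=i\Gamma\sigma_{k}W\quad(k=1,2,3),\qquad Q_{7}=W.
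\label{charges}
\end{equation}

A formal superalgebra can be destroyed by the boundary conditions at a flux
line \cite{CFJP2}. To exclude this, we prove that $W$ is essentially
self-adjoint on $\mathcal{D}$. The spin plays no role here. For
$\psi\in\mathcal{D}$, with $r=|\vec{x}|$ and
$\vec{\mathcal{L}}=\vec{x}\times\vec{\Pi}$,
\begin{equation}
\|W\psi\|^{2}=\|r^{-1}\vec{x}\cdot\vec{\Pi}\psi\|^{2}
+\sum_{k}\|r^{-1}\mathcal{L}_{k}\psi\|^{2}
\geq\left(\frac{1}{4}+\frac{3}{4}\right)\|r^{-1}\psi\|^{2}.  \label{hardy}
\end{equation}
The first term has been estimated by the radial Hardy inequality for $|\psi|$.
For the others we argue as in Ref.~\cite{LW}. Every circle of rotation about
the $k$-th axis with $x_{k}\neq0$ has holonomy $-1$, so on it
$\mathcal{L}_{k}$ has spectrum $\frac{1}{2}+\mathbb{Z}$ and
$\mathcal{L}_{k}^{2}\geq\frac{1}{4}$. The inequality extends to the domain of
the closure $\overline{W}$.

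Let $u\in L^{2}$ satisfy $W^{\dagger}u=\pm iu$. We must show that $u=0$. Since
$(\vec{\Pi}^{2}+1)u=0$ in $\Omega$, the function $u$ is smooth there. If $\chi$
is smooth and even in each coordinate, then
\begin{equation}
W(\chi u)=\chi Wu+\sum_{k}(\partial_{k}\chi)R_{k}u.  \label{leibniz}
\end{equation}
We claim that $\chi u$ lies in the domain of $\overline{W}$ whenever such a
$\chi$ has compact support away from the origin. An even partition of unity
splits $\chi u$ into an element of $\mathcal{D}$ and three pieces, each
supported in a pair of thin tubes around one axis. The definitions of $W$ and
of the $R_{k}$ treat the three axes alike, so it suffices to consider the piece
$w$ near the third. Both $w$ and $Ww$ are square integrable.

Represent $w$ by the restrictions of $w$ and $R_{3}w$ to $x_{3}>0$, in the
gauge (\ref{explicit}). On this pair,
\begin{equation}
W=\begin{pmatrix}W_{\perp}&\partial_{3}\\-\partial_{3}&-W_{\perp}\end{pmatrix},
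\qquad W_{\perp}=\partial_{1}R_{1}+\partial_{2}R_{2}.
\end{equation}
For $\ell\in\frac{1}{2}+\mathbb{Z}$ and $\epsilon=\sin\pi\ell=\pm1$,
Eq.~(\ref{explicit}) gives $R_{2}e^{i\ell\varphi}=e^{-i\ell\varphi}$ and
$R_{1}e^{i\ell\varphi}=i\epsilon e^{-i\ell\varphi}$. Hence
\begin{equation}
W_{\perp}\left(fe^{i\ell\varphi}\right)
=i\epsilon\left(\partial_{\rho}f-\frac{\mu}{\rho}f\right)
e^{-i(\ell+\epsilon)\varphi},\qquad
\mu=\epsilon\ell\in\tfrac{1}{2}+2\mathbb{Z}.  \label{modes}
\end{equation}
The value $\mu=-\frac{1}{2}$, which would allow the square-integrable
singularity $\rho^{-1/2}$, does not occur. This is the reason for our choice of
the signs of the $R_{k}$.

The operator (\ref{modes}) pairs $|\ell|=\frac{1}{2}$ with $\frac{3}{2}$,
$\frac{5}{2}$ with $\frac{7}{2}$, and so on. Thus $W$ commutes with the
projection onto $|\ell|<2n$. It also commutes with smoothing by convolution in
$x_{3}$. Both operations approximate $w$ in the graph norm, so we may assume
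that $w$ has finitely many modes and that $\partial_{3}w\in L^{2}$. Each mode
then has $f$ and $y=\partial_{\rho}f-\mu f/\rho$ in
$L^{2}(\rho\,d\rho\,dx_{3})$.

In the variable $s=\ln\rho$ we have $(\partial_{s}-\mu)f=\rho y\in
L^{2}(ds\,dx_{3})$. As $\mu\neq0$, Fourier transformation in $s$ gives a
solution $f_{0}\in L^{2}(ds\,dx_{3})$, and $f=f_{0}+c(x_{3})\rho^{\mu}$. If
$\mu\geq\frac{1}{2}$, then $c=0$ because $f$ vanishes for large $\rho$. If
$\mu\leq-\frac{3}{2}$, then $c=0$ because $f$ and $f_{0}$ are square integrable
near the axis with the measure $\rho\,d\rho\,dx_{3}$. So $f=f_{0}$, which means
that $w/\rho\in L^{2}$. Now multiply $w$ by a smooth cutoff rising from $0$ at
$\rho=\delta$ to $1$ at $\rho=2\delta$. The result lies in $\mathcal{D}$. The
extra term in (\ref{leibniz}) is bounded by a constant times the norm of
$w/\rho$ on $\rho<2\delta$, which tends to zero with $\delta$. This proves the
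claim.

It remains to control the origin and infinity, which we do by a weighted
estimate of the type used in Ref.~\cite{Nenciu}. For a real radial $\chi(r)$,
Eq.~(\ref{leibniz}) gives
$(\overline{W}\mp i)\chi u=\chi'\sum_{k}(x_{k}/r)R_{k}u$. The operator
$\sum_{k}(x_{k}/r)R_{k}$ commutes with $\chi'$, is anti-Hermitian and squares
to $-1$, so it is unitary. With (\ref{hardy}) we find
\begin{equation}
\|\chi u\|^{2}+\|r^{-1}\chi u\|^{2}
\leq\|(\overline{W}\mp i)\chi u\|^{2}=\|\chi'u\|^{2}.
\end{equation}
Choose a sequence of functions $\chi$, compactly supported in $(0,\infty)$,
with $|\chi'|\leq1$ and $\chi(r)\to r$ pointwise. Fatou's lemma yields
$\|ru\|^{2}+\|u\|^{2}\leq\|u\|^{2}$, and so $u=0$.

Thus $\overline{W}$ is self-adjoint. Its domain is the closure of $\mathcal{D}$
in the norm $(\|\vec{\Pi}\psi\|^{2}+\|\psi\|^{2})^{1/2}$. Hence
$\overline{W}^{2}$ is the Friedrichs extension of $H$, the standard Hamiltonian
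for thin impenetrable wires. The six involutions are unitary and preserve
$\mathcal{D}$, so they anticommute with $\overline{W}$ as well. Together with
(\ref{seven}), this gives the main result:

\emph{(iii) Every Hamiltonian (\ref{H}) has $N\leq7$. For the three wires
(\ref{wires}), the seven operators (\ref{charges}) are essentially
self-adjoint, and their closures realize the N=7 algebra with the Friedrichs
Hamiltonian.}

The operator $Q_{0}$ is not among the charges (\ref{charges}), and the
effective field in that example vanishes outside the wires. We finally ask how
far the original algebra $Q_{0}^{2}=H$ can itself be enlarged when
$\vec{b}\neq0$. Assume that $(\vec{c}\cdot\nabla)\vec{b}$ does not vanish
identically for any constant $\vec{c}\neq0$. As $\vec{b}$ is real, it makes no
difference whether $\vec{c}$ is real or complex. Since
$\nabla\times(\vec{c}\times\vec{b})=-(\vec{c}\cdot\nabla)\vec{b}$, the field
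$\vec{c}\times\vec{b}$ can then be a gradient only if $\vec{c}=0$.

For $h\in G_{0}$, multiply $R_{h}$ by a spin matrix representing the rotation
$(\det h)h$. The resulting operators $\mathcal{R}_{h}$ again multiply up to
constant phases, and $\mathcal{R}_{h}Q_{0}=(\det h)Q_{0}\mathcal{R}_{h}$. Let
$Q_{A}$ be another supercharge of the algebra. By (\ref{rigid}), its $h$-term
is $L\mathcal{R}_{h}$, where
$L=k(\vec{\Pi})+\alpha+\vec{\sigma}\cdot\vec{\beta}$ and $k$ has constant
coefficients. The condition $\{Q_{0},Q_{A}\}=0$ becomes
\begin{equation}
Q_{0}L+(\det h)LQ_{0}=0.
\end{equation}

If $\det h=1$, the second-order terms force
$k=\vec{\sigma}\cdot(\vec{c}\times\vec{\Pi})$, for which
$\{Q_{0},k\}=-\vec{\sigma}\cdot(\vec{c}\times\vec{b})$. The first-order terms
give $\alpha=0$ and $\vec{\beta}=0$. Then $\vec{c}\times\vec{b}=0$, and so
$\vec{c}=0$. If $\det h=-1$, the second-order terms force
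$k=c_{0}Q_{0}+\vec{c}\cdot\vec{\Pi}$, for which
$[Q_{0},k]=i\vec{\sigma}\cdot(\vec{c}\times\vec{b})$. The first-order terms
give $\vec{\beta}=0$. The remaining ones give
$\vec{c}\times\vec{b}=\nabla\alpha$, and again $\vec{c}=0$.

Therefore $Q_{A}=iJ_{A}Q_{0}$ up to terms of order zero, where $J_{A}$ is a
constant linear combination of the $\mathcal{R}_{h}$ with $\det h=-1$. The
second-order terms of (\ref{susy}) give $\{J_{A},J_{B}\}=2\delta_{AB}$.
Represent these $N-1$ operators on the induced space $V_{0}$, now built from
the $\mathcal{R}_{h}$. Since $C$ contains only rotations, the involution
$\mathcal{R}_{h}|0\rangle\mapsto(\det h)\mathcal{R}_{h}|0\rangle$ is well
defined, and it anticommutes with every $J_{A}$. There are thus $N$
anticommuting involutions in a dimension dividing $4m$, so $N\leq5$.

To attain this value, remove the third wire from (\ref{wires}) and keep the
same normalization of $R_{k}$ and $P$. The wave functions in (\ref{explicit})
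become periodic, and the only change in (\ref{relations}) is that $R_{1}$ and
$R_{2}$ now commute. Add to $\vec{a}$ any smooth field $\vec{a}_{s}$ with
$\vec{a}_{s}^{\,h}=\vec{a}_{s}$ for the four mirrors, which leaves the
$\lambda_{h}$ unchanged. For example,
$\vec{a}_{s}=\nabla\times\nabla\times(x_{3}e^{-r^{2}}\vec{e}_{3})$ gives a
nonzero $\vec{b}$ that decays at infinity, and so has no direction of
invariance. Define
\begin{equation}
\tilde{R}_{1}=\frac{\sigma_{1}-\sigma_{2}}{\sqrt{2}}\,P,\qquad
\tilde{R}_{2}=\frac{\sigma_{1}+\sigma_{2}}{\sqrt{2}}\,R_{1}PR_{1},\qquad
\tilde{R}_{3}=\sigma_{3}R_{3},\qquad \tilde{P}=\sigma_{1}R_{1}.
\end{equation}
Each is a mirror times the Pauli matrix along its normal, so each anticommutes
with $Q_{0}$. They obey exactly the relations (\ref{relations}). Indeed, $P$,
$R_{1}PR_{1}$ and $R_{3}$ commute while their spin factors anticommute, and in
$\tilde{P}\tilde{R}_{3}$ the two minus signs cancel. Hence
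$\tilde{\Gamma}=i[\tilde{R}_{1},\tilde{P}]/\sqrt{2}$ is a Hermitian involution
that anticommutes with the $\tilde{R}_{k}$ and commutes with $Q_{0}$. Five
supercharges follow from (\ref{recipe}), with $W=Q_{0}$ and
\begin{equation}
J_{k}=\tilde{R}_{k}\quad(k=1,2,3),\qquad
J_{4}=\tilde{R}_{1}\tilde{R}_{2}\tilde{R}_{3}\tilde{\Gamma}.
\end{equation}

Here $Q_{0}$ needs boundary conditions, and we check that they can be chosen to
preserve all five charges. The $J_{A}$ generate the algebra of $4\times4$
matrices, which contains $\tilde{\Gamma}$, and they commute with
$\tilde{\Gamma}Q_{0}$. Thus the Hilbert space factorizes as
$\mathbb{C}^{4}\otimes\mathcal{H}'$, with $\tilde{\Gamma}Q_{0}=1\otimes Q'$.
Any self-adjoint extension of $Q'$ gives a self-adjoint extension of $Q_{0}$
that anticommutes with the $J_{A}$. By von Neumann's theorem \cite{RS}, it
suffices to show that both deficiency indices of $\tilde{\Gamma}Q_{0}$ are
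infinite.

Near the positive $x_{1}$-axis, use the antiperiodic gauge, the coordinate
$z=x_{2}+ix_{3}$, and a basis in which $(\sigma_{2},\sigma_{3},\sigma_{1})$ are
the standard Pauli matrices. Let
\begin{equation}
u=f(x_{1})\,\eta(|z|)\begin{pmatrix}z^{-1/2}\\ \bar{z}^{-1/2}\end{pmatrix},
\end{equation}
where $f$ is smooth and supported in $(1,2)$, and the smooth cutoff $\eta$
equals one near zero and vanishes beyond $\frac{1}{2}$. The transverse
derivatives in $Q_{0}$ annihilate the singular spinor, so $u$ and $Q_{0}u$ are
square integrable. Near the wire the radial current is $2|f|^{2}/|z|$, and
Gauss's theorem gives
$\mathrm{Im}\langle u,Q_{0}^{\dagger}u\rangle=2\pi\|f\|^{2}$. The operator
$\tilde{\Gamma}$ consists of quarter turns about the third axis, so $u$ and
$\tilde{\Gamma}u$ have disjoint supports. For $u_{\pm}=(1\pm\tilde{\Gamma})u$
we obtain
\begin{equation}
\mathrm{Im}\langle u_{\pm},\tilde{\Gamma}Q_{0}^{\dagger}u_{\pm}\rangle
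=\pm4\pi\|f\|^{2}.
\end{equation}
The deficiency indices bound the dimensions of the subspaces on which this form
is positive or negative definite. Since $f$ is arbitrary, both are infinite. We
have proved:

\emph{(iv) If $\vec{b}$ has no direction of translation invariance, an algebra
(\ref{susy}) containing $Q_{0}$ has $N\leq5$. Two crossed half-flux wires,
together with any smooth field having the symmetry of a square prism, give five
self-adjoint supercharges that include an extension of $Q_{0}$.}

We close with some comments. As in Refs.~\cite{Belich,TV}, we have counted
supercharges without requiring a grading operator. Suppose one demands an
involution $\tau=\sum_{h}\tau_{h}(\vec{x})T_{h}$ that anticommutes with all of
them. It commutes with $H$, which for (\ref{H}) gives $\nabla^{h}\tau_{h}=0$.
It is then a combination of the $R_{h}$ with constant matrix coefficients, and
it supplies one more anticommuting involution on $\mathbb{C}^{2}\otimes V_{0}$.
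The bound becomes $N\leq6$. The three wires attain this bound too, since
$\tau=iR_{1}R_{2}R_{3}\sigma_{3}$ anticommutes with all the charges
(\ref{charges}) except $Q_{6}$.

The result (iii) extends to any spin. If the wave function has $2^{n}$ times an
odd number of components, the proof of (\ref{seven}) gives $N\leq2n+5$.
Replacing the $\sigma_{k}$ in (\ref{charges}) by $2n+1$ anticommuting Hermitian
involutions attains this value. In particular, a neutral spinless particle in
the background (\ref{wires}) has N=5.

Some limits of these results should be kept in mind. Antilinear supercharges
and infinite groups of motions lie outside the class (\ref{susy}). The bound
$N\leq7$ has been proved for (\ref{H}), and not for singular couplings of the
spin to the momentum. The boundary conditions in (iv) come from an existence
argument, and we do not claim that they are local along the wires. The wires
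are idealized, and the required currents, of order $\pi/|gv^{0}|$, are very
large for a weak background, although the same Hamiltonian describes a charged
particle near three ordinary half-flux solenoids.

Within the class studied, the question raised in Ref.~\cite{Belich} has a
definite answer. Raising the rank of the background cannot take a local
supersymmetry beyond N=1, or a smooth one beyond N=4. The topological phases
already induced by the vector background make the reflections anticommute, and
this raises the maximum to exactly N=7.

\end{document}
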